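\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\QT}{\mathrm{QT}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\precsimd}{\precsim_{\mathrm{diag}}}

\title{Diagonal comparison of Cartan pairs: the sharp hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kopsacheilis and Winter proved that a simple, ample diagonal pair has diagonal comparison precisely when it has both dynamical and strict comparison, assuming that the conditional expectation is hereditary and that all quasitraces are traces. We show that either one of these two assumptions can be dropped, but not both. We also remove separability and ampleness from the hypotheses, showing that diagonal comparison forces ampleness up to null sets. The unique extension property is not needed when the expectation is hereditary, and cannot be dropped when one only assumes that quasitraces are traces.

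Along the way we prove a matching theorem for open sets which is uniform over all quasitraces, construct a simple diagonal pair carrying a non-linear quasitrace, and show that the relation of being diagonally below is not transitive.
\end{abstract}

\maketitle

\section*{Introduction}

\renewcommand{\thetheorem}{\Alph{theorem}}
\setcounter{theorem}{0}

\noindent A comparison property asks that an inequality between sizes be explained by a subequivalence. For a simple $\Cs$-algebra this is \emph{strict comparison}, one of the conditions in the Toms--Winter conjecture, and for an action on a compact space it is \emph{dynamical comparison} \cite{Ker20}. Both make sense for a Cartan pair $(D\subset A)$, since the normalisers $\mc{N}_A(D)$ act partially on the spectrum of $D$. In \cite{KopWin24}, Kopsacheilis and Winter proposed a single property of the pair which is meant to capture the two at once. They formulated it for \emph{ample} diagonal pairs, those where $D$ has zero-dimensional spectrum, but it can be read without change for every Cartan pair. Below, $\supp$ denotes the open support and $\QT(A)$ the set of normalised quasitraces.

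\begin{definition}[{\cite[Definition~A]{KopWin24}}]\label{def:diagcomp}
Let $(D\subset A)$ be a unital Cartan pair with conditional expectation $\Phi$, and let $a,b\in A_+$. We write $a\precsimd b$, and call $a$ \emph{diagonally below} $b$, if $a$ is a norm limit of elements $uwvbv^*w^*u^*$, where $w\in\mc{N}_A(D)$ and $u,v\in A$ satisfy
\[
\supp(\Phi(u^*u))\subset\supp(\Phi(a)),\qquad \supp(\Phi(vv^*))\subset\supp(\Phi(b)).
\]
When $\QT(A)\neq\emptyset$, the pair has \emph{diagonal comparison} if, for every $n$, the relation $a\precsimd b$ holds in $(D\otimes D_n\subset A\otimes M_n)$ for all positive $a,b$ such that $d_\tau(a)<d_\tau(b)$ for every $\tau\in\QT(A)$.
\end{definition}

The main theorem of that paper, \cite[Theorem~B]{KopWin24}, states that diagonal comparison is equivalent to the conjunction of dynamical and strict comparison. It concerns ample pairs with $A$ simple and separable and $\QT(A)\neq\emptyset$, and it has three further hypotheses:
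\begin{itemize}
\item[(H)] $\Phi$ is \emph{hereditary}, that is, $a\in\her(\Phi(a))$ for all $a\in A_+$;
\item[(Q)] $\QT(A)=\T(A)$;
\item[(U)] the pair is \emph{diagonal}, that is, pure states of $D$ extend uniquely to $A$.
\end{itemize}

Much has since been learnt about the individual ingredients. On zero-dimensional spaces, dynamical comparison holds for actions of amenable groups \cite{GlaLiu26} and for minimal amenable groupoids \cite{EleTim26,LiuMaWu26}, while it can fail for topologically free minimal actions \cite{BolPra26}. Moreover, quasitraces on $\Cs$-algebras need not be traces \cite{OAI26,BlaRor26}, so one can no longer hope to remove (Q) on general grounds. As far as we know, the equivalence itself has been available only under its original hypotheses. In this paper we determine which of them are needed.

Call a Cartan pair \emph{essentially ample} if, for every invariant probability measure, each open subset of the spectrum of $D$ can be approximated in measure by its clopen subsets. This is automatic for ample pairs. In general it turns out to be a part of diagonal comparison, so that it moves from the hypotheses into the equivalence.

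\begin{theorem}\label{intro:main}
Let $(D\subset A)$ be a unital Cartan pair with $A$ simple and $\QT(A)\ne\emptyset$. Consider the following statements:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(D\subset A)$ is essentially ample and has dynamical comparison, and $A$ has strict comparison.
\item $(D\subset A)$ has diagonal comparison.
\end{enumerate}
Then {\rm(ii)} always implies {\rm(i)}. The two are equivalent if {\rm(H)} holds, and they are also equivalent if {\rm(Q)} and {\rm(U)} hold.
\end{theorem}

In particular, the equivalence holds for every $\Cs$-diagonal in a unital, simple, exact $\Cs$-algebra with a trace. The obvious question is whether it holds for all ample diagonal pairs, with neither (H) nor (Q). Our second main result is that it does not.

\begin{theorem}\label{intro:counter}
There are unital, ample Cartan pairs $(D\subset A)$, with $A$ simple and separable and $\T(A)\neq\emptyset$, such that $(D\subset A)$ has dynamical comparison, $A$ has strict comparison, and $(D\subset A)$ does not have diagonal comparison. One can arrange either of the following:
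\begin{enumerate}[label=\normalfont(\roman*)]
\item $(D\subset A)$ is a diagonal pair;
\item $\QT(A)=\T(A)$.
\end{enumerate}
\end{theorem}

Thus a set of hypotheses chosen among (H), (Q) and (U) suffices for the equivalence if and only if it contains (H), or contains both (Q) and (U). The same examples settle the problem posed in \cite[Remark~1.14]{KopWin24}.

\begin{corollary}\label{intro:trans}
There is a unital, ample diagonal pair $(D\subset A)$, with $A$ simple and separable, for which $\precsimd$ is not transitive and $\QT(A)\neq\T(A)$.
\end{corollary}

The proof in \cite{KopWin24} interpolates between ranks by projections of $D$, using that their traces are dense among the $[0,1]$-valued continuous affine functions on $\T(A)$. This is not available to us, because $D$ need not separate the quasitraces. We replace it by the following result, which assumes neither simplicity nor any kind of comparison. Here $\mu_\tau$ is the measure obtained by restricting $\tau$ to $D$.

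\begin{theorem}\label{intro:matching}
Let $(C(X)\subset A)$ be a unital, essentially ample Cartan pair with $\QT(A)\neq\emptyset$. Suppose that $c\in A_+$ and that $U,V\subset X$ are open sets with
\[
\tau(c)<\min\{\mu_\tau(U),\mu_\tau(V)\},\qquad\tau\in\QT(A).
\]
Then there is a partial isometry $w\in\mc{N}_A(C(X))$ such that $\supp(ww^*)\subset U$, $\supp(w^*w)\subset V$, and $\tau(c)<\tau(ww^*)$ for all $\tau\in\QT(A)$.
\end{theorem}

The obstruction behind Theorem~\ref{intro:counter} consists of two quasitraces which agree on $D$, although they are almost concentrated on elements $a_1$ and $a_2$ whose expectations have disjoint supports. Then $a_1\oplus a_2$ is Cuntz below the unit, but a normaliser which carries it must have rank close to $2$. For a diagonal pair this requires non-linear quasitraces, and their mere existence is not enough: we need them on full crossed products of finite sets by a free group, with a bound that does not depend on the set. We prove this in Section~\ref{sec:quasi}. The strategy of producing quasitraces from twisted vector bundles, after normalising bundle maps by minimising a logarithmic determinant, comes from OpenAI's solution of the quasitrace problem \cite{OAI26}, as presented in \cite{BlaRor26}. We combine it with the Wronskian subspace designs of Guruswami and Kopparty \cite{GurKop16}. The pairs are assembled in Section~\ref{sec:counter}, which ends with a non-hereditary and a non-ample pair to which Theorem~\ref{intro:main} applies.

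\section{Diagonal comparison and essential ampleness}
\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}
\setcounter{theorem}{0}

\noindent We first fix notation and collect the standard facts that we use. We write $A_+^1$ for the positive contractions of $A$, $\her(a)$ for the hereditary subalgebra generated by $a$, $\precsim$ for Cuntz subequivalence, and $D_n\subset M_n$ for the diagonal matrices. A free ultrafilter $\omega$ on $\bb{N}$ is fixed throughout.

By a quasitrace on a unital $\Cs$-algebra $A$ we mean a $2$-quasitrace, not necessarily normalised and possibly zero. The following can be found in \cite{BlaHan82} and \cite[Sections~3 and~4]{Hag14}. A quasitrace $\tau$ is order preserving and norm continuous, and it extends uniquely to each $A\otimes M_n$. Unless stated otherwise we do not renormalise this extension. The \emph{kernel} $\{x:\tau(x^*x)=0\}$ is a closed ideal, and $\tau$ descends to the quotient. In particular, if $A$ is simple and $\QT(A)\neq\emptyset$, then normalised quasitraces are faithful and $A$ is stably finite. The set $\QT(A)$ is compact for pointwise convergence. For $\tau_k\in\QT(A_k)$, the formula $(x_k)_k\mapsto\lim_\omega\tau_k(x_k)$ defines a quasitrace on $\prod_kA_k$ which vanishes on $\bigoplus_kA_k$.

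The function $d_\tau(a)=\lim_k\tau(a^{1/k})$ is monotone for $\precsim$ and additive on orthogonal elements. A simple $A$ has \emph{strict comparison} if $a\precsim b$ whenever $a,b\in(A\otimes M_n)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in\QT(A)$. Recall from \cite[Section~2]{Ror92} that $\|a-b\|<\varepsilon$ implies $(a-\varepsilon)_+\precsim b$, and that $a\precsim b$ implies $(a-\varepsilon)_+=xbx^*$ for some $x$.

\begin{definition}[\cite{Kum86,Ren08}]
A unital inclusion $(D\subset A)$ is a \emph{Cartan pair} if $D$ is maximal abelian, is the range of a faithful conditional expectation $\Phi$, and the set $\mc{N}_A(D)=\{v\in A:vDv^*\cup v^*Dv\subset D\}$ generates $A$.
\end{definition}

We always write $D=C(X)$. A normaliser $v$ induces a homeomorphism $\alpha_v\colon\supp(v^*v)\to\supp(vv^*)$ such that $v^*fv=(f\circ\alpha_v)v^*v$ for $f\in D$. One has $\alpha_{vw}=\alpha_v\alpha_w$, $\alpha_{v^*}=\alpha_v^{-1}$ and $\Phi(vxv^*)=v\Phi(x)v^*$. By \cite{Ren08}, and \cite{Raa22} in the non-separable case, $A$ is the reduced $\Cs$-algebra of a twisted Hausdorff \'etale groupoid with unit space $X$. In this picture an element $x$ vanishes on every arrow whose source lies outside $\supp(\Phi(x^*x))$ or whose range lies outside $\supp(\Phi(xx^*))$. The convolution formula therefore gives
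\begin{equation}\label{eq:orth}
\Phi(x^*x)\Phi(yy^*)=0\implies xy=0.
\end{equation}
Also, a state which vanishes at $a\in A_+$ vanishes on $\her(a)$, so
\begin{equation}\label{eq:her}
x\in\her(a)\implies\supp(\Phi(x))\subset\supp(\Phi(a)).
\end{equation}
The amplification $(D\otimes D_n\subset A\otimes M_n)$ is again a Cartan pair. Its expectation, also denoted by $\Phi$, discards the off-diagonal entries and applies $\Phi$ to the diagonal ones.

A Radon probability measure $\mu$ on $X$ is \emph{invariant} if all the maps $\alpha_v$ preserve it, and then $\mu\circ\Phi$ is a trace. Conversely, the measure $\mu_\tau$ defined by $\tau\in\QT(A)$ is invariant, since $\tau(v^*fv)=\tau(fvv^*)$ for $f\in D_+$. Thus traces and quasitraces induce the same set of measures on $X$. Note that $d_\tau(f)=\mu_\tau(\supp(f))$ for $f\in D_+$.

\begin{definition}[{cf.\ \cite[Definitions~1.4 and~1.5]{KopWin24}}]
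For projections $p,q\in D$, write $p\prec q$ if there is a partial isometry $w\in\mc{N}_A(D)$ with $ww^*=p$ and $w^*w\le q$. The pair has \emph{dynamical comparison} if $p\prec q$ whenever $\tau(p)<\tau(q)$ for all $\tau\in\T(A)$, or equivalently for all $\tau\in\QT(A)$.
\end{definition}

A finite sum of normalising partial isometries with orthogonal sources and orthogonal ranges is again a normaliser, so $\prec$ is compatible with orthogonal sums.

\begin{definition}
A unital Cartan pair $(C(X)\subset A)$ is \emph{essentially ample} if
\[
\mu(V)=\sup\{\mu(Q):Q\subset V\text{ is clopen in }X\}
\]
for every open $V\subset X$ and every invariant probability measure $\mu$.
\end{definition}

This property clearly passes to amplifications. The next lemma adapts the invertibility argument of \cite[Proposition~1.13]{KopWin24}. The point is that only faithfulness of $\Phi$ is needed, and that $b$ can be arbitrary.

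\begin{lemma}\label{lem:proj}
Let $(D\subset A)$ be a unital Cartan pair with $A$ simple and $\QT(A)\neq\emptyset$. If $p\in D$ is a projection and $p\precsimd b$, then $p\prec q$ for some projection $q\in D$ with $\supp(q)\subset\supp(\Phi(b))$.
\end{lemma}

\begin{proof}
Assume that $p\neq0$, and take $u,w,v$ as in Definition~\ref{def:diagcomp} with $\|p-uwvbv^*w^*u^*\|<1$. By \eqref{eq:orth} we have $u=up$. Hence
\[
(pup)(pwvbv^*w^*p)(pup)^*
\]
is invertible in $pAp$. As $pAp$ is finite, the right invertible element $pup$ is invertible, and so is the middle factor. Consequently $pwvv^*w^*p\ge\delta p$ for some $\delta>0$. Applying $\Phi$, we see that the normaliser $x\coloneqq pw\Phi(vv^*)^{1/2}$ satisfies $xx^*\ge\delta p$. Taking the inverse in $pD$, we get a normalising partial isometry $y\coloneqq(xx^*)^{-1/2}x$ with $yy^*=p$. The projection $q\coloneqq y^*y$ is a multiple of $\Phi(vv^*)$ by an element of $D$, so its support lies in $\supp(\Phi(b))$.
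\end{proof}

\begin{proposition}\label{prop:necessary}
Let $(D\subset A)$ be a unital Cartan pair with $A$ simple and $\QT(A)\neq\emptyset$. If it has diagonal comparison, then it is essentially ample and has dynamical comparison, and $A$ has strict comparison.
\end{proposition}

\begin{proof}
Strict comparison holds because $\precsimd$ implies $\precsim$, and dynamical comparison follows from Lemma~\ref{lem:proj}.

For essential ampleness we may assume that $X$ is infinite. Fix an invariant measure $\mu$, an open set $V$ and $\eta>0$. Choose a compact $K\subset V$ with $\mu(V\setminus K)<\eta$, and $f\in D_+^1$ which is $1$ on $K$ and has support in $V$. Since $X$ contains infinitely many disjoint nonempty open sets, there is a non-zero $r\in D_+$ with $\mu(\supp(r))<\eta$. For $b\coloneqq f\oplus(1-f)\oplus r$ we have $d_\tau(b)\ge1+d_\tau(r)>1$ for all $\tau\in\QT(A)$, whence $1\oplus0\oplus0\precsimd b$. Lemma~\ref{lem:proj} gives clopen sets $Q_1\subset V$, $Q_2\subset X\setminus K$ and $Q_3\subset\supp(r)$ with $\sum_i\mu(Q_i)\ge1$. Therefore $\mu(Q_1)\ge\mu(K)-\eta\ge\mu(V)-2\eta$.
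\end{proof}

\section{Tracial matching}

\noindent In this section we prove Theorem~\ref{intro:matching}. The matching is built by the exhaustion procedure familiar from ergodic theory. To estimate its size we split a quasitrace along an invariant Borel set, using the following lemma.

\begin{lemma}\label{lem:split}
Let $A$ be unital, let $\tau\in\QT(A)$, and let $B\subset A$ be the sub-$\Cs$-algebra generated by a self-adjoint set $\mc{S}$ containing $1$. Suppose that $(e_k)_k\subset A_+^1$ satisfies $\tau(e_k-e_k^2)\to0$ and $\tau([e_k,x]^*[e_k,x])\to0$ for all $x\in\mc{S}$. Then
\[
\tau'(x)\coloneqq\lim_{k\to\omega}\tau(e_kxe_k),\qquad\tau''(x)\coloneqq\lim_{k\to\omega}\tau((1-e_k)x(1-e_k))
\]
are quasitraces on $B$ with sum $\tau|_B$.
\end{lemma}

\begin{proof}
In the quotient of $\ell^\infty(A)$ by the kernel of $\lim_\omega\tau$, the class $e$ of $(e_k)_k$ is a projection which commutes with the image of $B$. So $x\mapsto ex$ and $x\mapsto(1-e)x$ are $^*$-homomorphisms on $B$ with orthogonal ranges. Composing them with the induced quasitrace gives $\tau'$ and $\tau''$.
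\end{proof}

\begin{lemma}\label{lem:inner}
Let $(C(X)\subset A)$ be a unital, essentially ample Cartan pair.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $c\in A_+$ and $V\subset X$ is open with $\tau(c)<\mu_\tau(V)$ for all $\tau\in\QT(A)$, then the same inequalities hold for some clopen subset of $V$.
\item For $f\in C(X)_+$ there are clopen sets $Q_k\subset\supp(f)$, $k\in\bb{N}$, such that $\supp(f)\setminus\bigcup_kQ_k$ is null for every invariant measure.
\end{enumerate}
\end{lemma}

\begin{proof}
As $Q$ runs through the clopen subsets of $V$, the sets $\{\tau:\tau(c)<\tau(1_Q)\}$ form an upward directed open cover of $\QT(A)$. Compactness gives (i). In the same way we find clopen sets $Q_k\subset\supp(f)$ with $\tau(f(1-1_{Q_k}))<1/k$ for all $\tau$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:matching}]
By Lemma~\ref{lem:inner} there are clopen sets $P\subset U$ and $Q\subset V$ such that
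\begin{equation}\label{eq:min}
\tau(c)<\min\{\tau(1_P),\tau(1_Q)\}
\end{equation}
for all $\tau\in\QT(A)$. Consider the algebras $B=\Cs(\mc{S})$, where $\mc{S}$ is a countable $^*$-semigroup of normalisers containing $1,1_P,1_Q$ and such that $c\in B$. They form an upward directed family with union $A$. For one of them, \eqref{eq:min} holds for all $\tau\in\QT(B)$. Indeed, otherwise we could choose an offending quasitrace on each $B$, and their pointwise limit along a cofinal ultrafilter would be an element of $\QT(A)$ violating \eqref{eq:min}. Fix such $\mc{S}$ and $B$.

For each $v\in\mc{S}$ apply Lemma~\ref{lem:inner}(ii) to $v^*v$, and restrict $\alpha_v$ to each of the resulting clopen sets. Enumerate all these restrictions as $\theta_1,\theta_2,\dots$. The restriction of $\alpha_v$ to a clopen set $R\subset\supp(v^*v)$ has clopen range and is implemented by the normalising partial isometry $v(v^*v)^{-1/2}1_R$. Starting with $P_0=Q_0=\emptyset$, define clopen sets
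\begin{gather*}
R_k\coloneqq\{x\in\mathrm{dom}(\theta_k)\cap(P\setminus P_{k-1}):\theta_k(x)\in Q\setminus Q_{k-1}\},\\
P_k\coloneqq P_{k-1}\sqcup R_k,\qquad Q_k\coloneqq Q_{k-1}\sqcup\theta_k(R_k).
\end{gather*}
For every $k$ there is then a normalising partial isometry $w_k$ with $w_kw_k^*=1_{P_k}$ and $w_k^*w_k=1_{Q_k}$. Put $P_\infty\coloneqq\bigcup_kP_k$ and $Q_\infty\coloneqq\bigcup_kQ_k$. By compactness of $\QT(A)$, it suffices to show that $\tau(c)<\mu_\tau(P_\infty)$ for every $\tau\in\QT(A)$.

Fix $\tau$, write $\mu=\mu_\tau$, and consider the Borel set
\[
Z\coloneqq\bigcup_{v\in\mc{S}}\alpha_v\big((P\setminus P_\infty)\cap\supp(v^*v)\big).
\]
It contains $P\setminus P_\infty$, and $1_Z\circ\alpha_v=1_Z$ on $\supp(v^*v)$ for $v\in\mc{S}$. By the definition of $R_k$, no $\theta_k$ maps a point of $P\setminus P_\infty$ into $Q\setminus Q_\infty$. Since the $\theta_k$ exhaust each $\alpha_v$ up to a null set, $Z\cap(Q\setminus Q_\infty)$ is null. Hence
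\begin{equation}\label{eq:mass}
\mu(Q\cap Z)+\mu(P\setminus Z)=\mu(Q_\infty\cap Z)+\mu(P_\infty\setminus Z)=\mu(P_\infty),
\end{equation}
where the last step uses $\theta_k(R_k\cap Z)=\theta_k(R_k)\cap Z$.

Choose $e_k\in C(X)_+^1$ converging to $1_Z$ in $L^2(\mu)$. For $v\in\mc{S}$ we have
\[
[e_k,v]^*[e_k,v]=(e_k\circ\alpha_v-e_k)^2\,v^*v,
\]
and the integral of this function tends to $0$ because $\mu$ is invariant. Lemma~\ref{lem:split} gives quasitraces $\tau',\tau''$ on $B$ with sum $\tau|_B$, such that $\tau'(1_Q)=\mu(Q\cap Z)$ and $\tau''(1_P)=\mu(P\setminus Z)$. Each of them is either zero or satisfies \eqref{eq:min}, and they are not both zero. By \eqref{eq:mass},
\[
\tau(c)=\tau'(c)+\tau''(c)<\tau'(1_Q)+\tau''(1_P)=\mu(P_\infty).\qedhere
\]
\end{proof}

As a first application, we extend \cite[Remark~1.6]{KopWin24} to our setting.

\begin{corollary}\label{cor:stable}
Let $(D\subset A)$ be a unital, essentially ample Cartan pair with $A$ simple and $\QT(A)\ne\emptyset$. If it has dynamical comparison, then so does $(D\otimes D_n\subset A\otimes M_n)$ for every $n$.
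\end{corollary}

\begin{proof}
If $X$ has an isolated point, then $A$ has a one-dimensional corner, so it is a matrix algebra and the claim is clear. Otherwise the support of any non-zero projection $r\in D$ contains two disjoint nonempty open sets. Theorem~\ref{intro:matching} with $c=0$ then gives two orthogonal, equivalent, non-zero subprojections of $r$ in $D$. Keeping one and repeating this inside the other, we find pairwise orthogonal non-zero projections $r_1,r_2,\ldots\le r$ in $D$ with $\tau(r_i)\le2^{-i}$ for all $\tau\in\QT(A)$.

Let $p,q\in D\otimes D_n$ be non-zero projections with $\tau(p)<\tau(q)$ for all $\tau$. By the above and compactness, some diagonal entry of $q$ dominates pairwise orthogonal non-zero projections $s_1,\dots,s_n\in D$ whose sum $s$, placed in that entry, satisfies $\tau(p)<\tau(q-s)$ for all $\tau$. Let $\kappa\coloneqq\min_{i,\tau}\tau(s_i)>0$. Apply Theorem~\ref{intro:matching} in the amplification to $c=(1-\kappa/n)p$ and the supports of $p$ and $q-s$. We get a projection $p'\le p$ with $p'\prec q-s$ and $\tau(p-p')<\kappa$ for all $\tau$. By dynamical comparison of $(D\subset A)$, the $i$th diagonal entry of $p-p'$ is dynamically below $s_i$. Thus $p-p'\prec s$, and so $p\prec q$.
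\end{proof}

\section{The equivalence and its consequences}

\noindent Both sets of hypotheses in Theorem~\ref{intro:main} enter only through the following numerical condition.

\begin{definition}
The expectation $\Phi$ of a unital Cartan pair $(D\subset A)$ \emph{dominates ranks} if $d_\tau(a)\le d_\tau(\Phi(a))$ for all $a\in A_+$ and $\tau\in\QT(A)$.
\end{definition}

\begin{lemma}\label{lem:dominates}
If {\rm(H)} holds, or if {\rm(Q)} and {\rm(U)} hold, then $\Phi$ dominates ranks. Moreover, domination of ranks passes to amplifications.
\end{lemma}

\begin{proof}
Under (H) we have $a\precsim\Phi(a)$. Under (U) every trace $\tau$ satisfies $\tau=\tau\circ\Phi$; see \cite[Corollary~2.7]{ArcBunGre82} and \cite[Corollary~3.6]{CryNag17}. So if (Q) holds as well, then \eqref{eq:her} gives
\[
\tau(a^{1/k})=\tau(\Phi(a^{1/k}))\le\mu_\tau(\supp(\Phi(a)))
\]
for all $a\in A_+^1$, $k\in\bb{N}$ and $\tau\in\QT(A)$, as required.

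A positive matrix $a=(a_{ij})\in A\otimes M_n$ satisfies $a\le n\,(a_{11}\oplus\dots\oplus a_{nn})$. If $\Phi$ dominates ranks, it follows that $d_\tau(a)\le\sum_id_\tau(\Phi(a_{ii}))=d_\tau(\Phi(a))$.
\end{proof}

\begin{lemma}\label{lem:strict}
Let $(D\subset A)$ be a unital Cartan pair such that $A$ is simple and $\Phi$ dominates ranks, and let $c\in A_+^1$. Then either $c$ is a projection belonging to $D$, or $\tau(c)<d_\tau(\Phi(c))$ for all $\tau\in\QT(A)$.
\end{lemma}

\begin{proof}
Let $\tau\in\QT(A)$, and recall that $\tau$ is faithful. If $c$ is not a projection, then $\tau(c)<\tau(c^{1/2})\le d_\tau(c)\le d_\tau(\Phi(c))$.

Suppose that $c$ is a projection outside $D$. As $D$ is maximal abelian, there is a unitary $z\in D$ with $c'\coloneqq zcz^*\neq c$. Since $\tau(c')=\tau(c)$, we cannot have $c'\le c$. Hence $y\coloneqq(1-c)c'(1-c)$ is non-zero. It is orthogonal to $c$, and $c+y\in\her(c+c')$. Using $\Phi(c')=\Phi(c)$, we obtain
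\[
\tau(c)<d_\tau(c+y)\le d_\tau(c+c')\le d_\tau(\Phi(c+c'))=d_\tau(\Phi(c)).\qedhere
\]
\end{proof}

In view of Lemma~\ref{lem:dominates}, the next theorem and Proposition~\ref{prop:necessary} together prove Theorem~\ref{intro:main}.

\begin{theorem}\label{thm:main}
Let $(D\subset A)$ be a unital Cartan pair with $A$ simple and $\QT(A)\neq\emptyset$, and assume that $\Phi$ dominates ranks. The following are equivalent:
\begin{enumerate}[label=\normalfont(\roman*)]
\item $(D\subset A)$ is essentially ample and has dynamical comparison, and $A$ has strict comparison.
\item $(D\subset A)$ has diagonal comparison.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:necessary} we only have to derive (ii) from (i). All the assumptions pass to amplifications, by Corollary~\ref{cor:stable} and Lemma~\ref{lem:dominates}. So it is enough to treat $a,b\in A_+$ with $d_\tau(a)<d_\tau(b)$ for all $\tau\in\QT(A)$.

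Put $U\coloneqq\supp(\Phi(a))$ and $V\coloneqq\supp(\Phi(b))$, and fix $\varepsilon>0$. Let $c\coloneqq g(a)$, where $g(t)=\min\{t/\varepsilon,1\}$. Then $\supp(\Phi(c))=U$ by \eqref{eq:her}, and
\begin{equation}\label{eq:chain}
d_\tau((a-\varepsilon)_+)\le\tau(c)\le d_\tau(a)<d_\tau(b)\le\mu_\tau(V),\qquad\tau\in\QT(A).
\end{equation}
We claim that there is a partial isometry $w\in\mc{N}_A(D)$ such that $p\coloneqq ww^*$ and $q\coloneqq w^*w$ satisfy
\begin{equation}\label{eq:claim}
\supp(p)\subset U,\qquad\supp(q)\subset V,\qquad(a-\varepsilon)_+\precsim p.
\end{equation}
If $c$ is a projection in $D$, then $a\precsim c$, and we obtain $w$ with $p=c$ from \eqref{eq:chain}, Lemma~\ref{lem:inner}(i) and dynamical comparison. Otherwise $\tau(c)<\mu_\tau(U)$ for all $\tau$, by Lemma~\ref{lem:strict}. Theorem~\ref{intro:matching} then provides $w$ with the required supports and with $\tau(c)<\tau(p)$ for all $\tau$. The last relation in \eqref{eq:claim} follows from \eqref{eq:chain} and strict comparison. This proves the claim.

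By \eqref{eq:claim} there is $u\in Ap$ with $uu^*=(a-2\varepsilon)_+$. Set $y\coloneqq uw$, so that $yy^*=(a-2\varepsilon)_+$ and $y^*y\in qAq$. Choose $k$ with
\[
\|y(y^*y)^{1/k}y^*-yy^*\|<\varepsilon.
\]
Strict comparison gives $(y^*y)^{1/k}\precsim a\precsim b$. Hence there is $v\in A$ with $\|y\|^2\|vbv^*-(y^*y)^{1/k}\|<\varepsilon$, and we may replace $v$ by $qv$. Then
\[
\|a-uwvbv^*w^*u^*\|<4\varepsilon.
\]
Finally, $\supp(\Phi(u^*u))\subset\supp(p)\subset U$ and $\supp(\Phi(vv^*))\subset\supp(q)\subset V$. Thus $a\precsimd b$.
\end{proof}

\begin{remark}
The proof produces $u\in A\Phi(a)$ and $v\in\Phi(b)A$. Suppose that one strengthens Definition~\ref{def:diagcomp} by requiring this. For every unital Cartan pair with $A$ simple and $\QT(A)\neq\emptyset$, the resulting property is equivalent to the conjunction of (i) and domination of ranks. Indeed, applying it to $a\oplus0$ and $1\oplus1$ gives $(a-\varepsilon)_+\precsim u^*u\precsim\Phi(a)$ for every $\varepsilon>0$. We do not claim that domination of ranks is necessary for diagonal comparison as originally defined.
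\end{remark}

\begin{corollary}\label{cor:exact}
Let $(C(X)\subset A)$ be a unital Cartan pair with $A$ simple and $\T(A)\neq\emptyset$.
\begin{enumerate}[label=\normalfont(\roman*)]
\item If $X$ is connected and has more than one point, then the pair does not have diagonal comparison.
\item If the pair is diagonal and $A$ is exact, then the two conditions of Theorem~\ref{thm:main} are equivalent.
\item If $A=C(X)\rtimes_{\mathrm r}G$ for a topologically free minimal action of a countable amenable group on the Cantor space, then the pair has diagonal comparison if and only if $A$ has strict comparison.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), a proper nonempty open set has positive measure and no nonempty clopen subset, so Proposition~\ref{prop:necessary} applies. In (ii), (Q) holds by Haagerup's theorem \cite{Hag14}. In (iii), (H) holds by \cite[Remark~1.10]{KopWin24}, and every minimal Cantor action of a countable amenable group has dynamical comparison by \cite{GlaLiu26}.
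\end{proof}

\section{Quasitraces on full crossed products}\label{sec:quasi}

\noindent From now on $\Gamma$ is the free group on two generators $g_1,g_2$. We write $u_g$ for the unitary corresponding to $g\in\Gamma$ in a representation or a crossed product, and put
\[
H\coloneqq-\tfrac14\big(u_{g_1}+u_{g_1}^*+u_{g_2}+u_{g_2}^*\big).
\]
Our aim is to find quasitraces on the full crossed products $C(V)\rtimes\Gamma$, for finite $\Gamma$-sets $V$, which give the top of the spectrum of $H$ a mass independent of $V$. We begin with a statement of Kempf--Ness type. Results of this kind are well known (cf.\ \cite{Kly98} and \cite[Proposition~3.2]{BlaRor26}), and we prove the form that we need.

\begin{lemma}\label{lem:balance}
Let $K_1,\dots,K_n$ be subspaces of $\bb{C}^N$ and let $\kappa>0$. Suppose that
\[
\sum_{i=1}^n\dim(K_i\cap W)<\kappa\dim W
\]
for every non-zero subspace $W$. Then there is an inner product on $\bb{C}^N$ for which the orthogonal projections $P_i$ onto $K_i$ satisfy $\|\sum_iP_i\|<\kappa$.
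\end{lemma}

\begin{proof}
The hypothesis survives a small decrease of $\kappa$, so it suffices to obtain $\sum_iP_i\le\kappa$. For an invertible matrix $h$ with $0\le h\le1$, let $h[K_i]$ be its compression to $K_i$, and put
\[
\psi(h)\coloneqq\sum_{i=1}^n\log\det h[K_i]-\kappa\log\det h.
\]

We first show that $\psi$ attains its infimum. Let $(h_k)_k$ be a minimising sequence. Write the eigenvalues of $h_k$ as $\exp(-t_{k,l})$ with $t_{k,1}\ge\dots\ge t_{k,N}\ge0$, and set $t_{k,N+1}=0$. We may assume that corresponding orthonormal eigenbases converge to a basis $e_1,\dots,e_N$. Put $W_l\coloneqq\mathrm{span}\{e_1,\dots,e_l\}$ and
\[
I_i\coloneqq\{l:K_i\cap W_l\neq K_i\cap W_{l-1}\}.
\]
Then $|I_i|=\dim K_i$, and the last non-zero coordinate of a non-zero vector in $K_i$ has its index in $I_i$. So the orthogonal projection from $K_i$ to $\mathrm{span}\{e_l:l\in I_i\}$ is invertible. Expand $\det h_k[K_i]$ in the eigenbasis of $h_k$ by the Cauchy--Binet formula. All terms are non-negative, and keeping the one indexed by $I_i$ gives
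\[
\log\det h_k[K_i]\ge-\sum_{l\in I_i}t_{k,l}-M
\]
for large $k$, with $M$ independent of $k$ and $i$. Summation by parts yields
\[
\psi(h_k)\ge\sum_{l=1}^N(t_{k,l}-t_{k,l+1})\Big(\kappa l-\sum_{i=1}^n\dim(K_i\cap W_l)\Big)-nM\ge\gamma t_{k,1}-nM
\]
for some $\gamma>0$. Thus $(t_{k,1})_k$ is bounded, and a subsequence of $(h_k)_k$ converges to an invertible minimiser $h$.

Let $P_i'$ be the orthogonal projection onto $h^{1/2}K_i$. For a positive matrix $x$ and small $t\ge0$, the matrix $h^{1/2}(1-tx)h^{1/2}$ lies in the domain of $\psi$. Differentiating at $t=0$ gives $\kappa\,\mathrm{Tr}(x)-\sum_i\mathrm{Tr}(P_i'x)\ge0$. Hence $\sum_iP_i'\le\kappa$, and $\langle h\,\cdot\,,\cdot\,\rangle$ is the desired inner product.
\end{proof}

The first step of the next proof is the Wronskian argument for subspace designs, which goes back to \cite{GurKop16}. The last step is a Chern class obstruction in the tradition of \cite{Vil98}.

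\begin{proposition}\label{prop:bundle}
Let $j,n,N\in\bb{N}$ and put $m\coloneqq(j+1)N$. There are a compact space $Y$, a Hermitian vector bundle $\mc{E}$ over $Y$, and contractive bundle maps $\xi_1,\dots,\xi_n\colon\mc{E}\to Y\times\bb{C}^m$ such that
\begin{enumerate}[label=\normalfont(\roman*)]
\item $\frac1n\sum_{i=1}^n\xi_i^*\xi_i\ge(1-\frac1j)1_{\mc{E}}$,
\item $\mc{E}^{\oplus N}$ does not embed in a trivial bundle of rank less than $nN^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mc{P}$ be the space of complex polynomials of degree less than $L\coloneqq nN$. Choose distinct points $z_1,\dots,z_n\in\bb{C}$, and define $R_i\colon\mc{P}\to\bb{C}^m$ by
\[
R_if\coloneqq\big(f(z_i),f'(z_i),\dots,f^{(m-1)}(z_i)\big).
\]
Let $W\subset\mc{P}$ be a subspace with $1\le\dim W\le N$. The Wronskian of a basis of $W$ is a non-zero polynomial of degree less than $L\dim W$, and it depends on the basis only up to a scalar. Compute it in a basis which extends a basis of $W\cap\ker R_i$. The columns coming from $W\cap\ker R_i$ vanish at $z_i$ to order at least $m-N=jN$. Counting zeros, we find that
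\begin{equation}\label{eq:design}
\sum_{i=1}^n\dim(W\cap\ker R_i)<\frac{L}{jN}\dim W=\frac nj\dim W.
\end{equation}

Let $Y$ be the Grassmannian of $N$-dimensional subspaces of $\mc{P}$, and let $\mc{E}$ be its tautological bundle. Consider tuples $(\beta,h_1,\dots,h_n)$, where $\beta$ is an inner product on $\mc{P}$ and $h_i\in(M_m)_+$. Call such a tuple \emph{admissible} at $y\in Y$ if every non-zero $f\in y$ satisfies
\[
\max_i\,\langle h_iR_if,R_if\rangle<\beta(f,f),\qquad\frac1n\sum_{i=1}^n\langle h_iR_if,R_if\rangle>\Big(1-\frac1j\Big)\beta(f,f).
\]
There is an admissible tuple at each $y$. Indeed, by \eqref{eq:design} and Lemma~\ref{lem:balance} there is an inner product $\beta$ on $y$ for which the projections $P_i$ onto $y\cap\ker R_i$ satisfy $\|\sum_iP_i\|<n/j$. The positive form $\beta((1-P_i)f,f)$ on $y$ vanishes on $y\cap\ker R_i$, so it equals $\langle h_iR_if,R_if\rangle$ for some $h_i\in(M_m)_+$. Now extend $\beta$ to $\mc{P}$ and multiply the $h_i$ by a number slightly less than $1$.

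Admissibility is an open condition in $y$ and a convex condition in the tuple. A partition of unity therefore gives a continuous family of tuples $(\beta(y),h_1(y),\dots,h_n(y))$, each admissible at its own point $y$. Equip $\mc{E}$ with the metric $\beta$ and set $\xi_i\coloneqq h_i^{1/2}R_i|_{\mc{E}}$. These are contractions satisfying (i).

Let $\mc{F}\coloneqq(Y\times\mc{P})/\mc{E}$, which has rank $L-N$. Any $N$ linearly independent elements of $\mc{P}$ define a section of $\mc{F}^{\oplus N}$ which vanishes only at their span, and does so transversally. Hence the top Chern class $c_{N(L-N)}(\mc{F}^{\oplus N})$ is non-zero. Suppose that $\mc{E}^{\oplus N}\oplus\mc{E}'$ is trivial. Then $\mc{E}'$ and $\mc{F}^{\oplus N}$ have the same total Chern class, namely $c(\mc{E})^{-N}$. So $\mc{E}'$ has rank at least $N(L-N)$, and the trivial bundle has rank at least $NL=nN^2$.
\end{proof}

\begin{theorem}\label{thm:quasi}
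For every $\lambda\in(0,1)$ there is $\delta>0$ with the following property. For every nonempty finite $\Gamma$-set $V$, the full crossed product $C(V)\rtimes\Gamma$ has a normalised quasitrace $\tau$ with $\tau((H-\lambda)_+)\ge\delta$.
\end{theorem}

\begin{proof}
Choose $j\in\bb{N}$ such that $\varepsilon\coloneqq1/j$ satisfies $\lambda\le1-6\varepsilon$. Put $n\coloneqq|V|$ and $c\coloneqq(H-1+4\varepsilon)_+$. We claim that, in the Cuntz semigroup $\mathrm{W}(C(V)\rtimes\Gamma)$ of positive matrices, for all integers $N\ge1$ and $R\ge0$,
\begin{equation}\label{eq:ratio}
N[c]\le R[1]\implies R\ge\frac{N}{2j+2}.
\end{equation}

Apply Proposition~\ref{prop:bundle} to $j,n,N$, and index the bundle maps by $x\in V$. For $g\in\{g_1,g_2\}$ and $x\in V$, dilate the contraction $t\coloneqq\xi_{gx}\xi_x^*\in C(Y,M_m)$ to the unitary
\[
U_{g,x}\coloneqq\begin{pmatrix}t&(1-tt^*)^{1/2}\\(1-t^*t)^{1/2}&-t^*\end{pmatrix}\in C(Y,M_{2m}).
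\]
Let $C(V)$ act on $\ell^2(V)\otimes\bb{C}^{2m}$ by multiplication, and let $g\in\{g_1,g_2\}$ act by $\delta_x\otimes\zeta\mapsto-\delta_{gx}\otimes U_{g,x}\zeta$. Since $\Gamma$ is free, this defines a unital $^*$-homomorphism $\pi\colon C(V)\rtimes\Gamma\to C(Y,M_{2mn})$. Consider the contractive bundle map
\[
\xi\colon\mc{E}\to Y\times(\ell^2(V)\otimes\bb{C}^{2m}),\qquad\xi f\coloneqq n^{-1/2}\sum_{x\in V}\delta_x\otimes(\xi_xf,0).
\]
The positive contractions $b_x\coloneqq1-\xi_x^*\xi_x$ satisfy $\frac1n\sum_xb_x\le\varepsilon$, and for each of the two generators
\[
-\xi^*\pi(u_g)\xi=\frac1n\sum_{x\in V}(1-b_{gx})(1-b_x).
\]
For positive contractions $b,b'$ we have $bb'+b'b\ge-b^2-b'^2\ge-b-b'$, so the real part of $(1-b)(1-b')$ is at least $1-\frac32(b+b')$. It follows that $\xi^*\pi(H)\xi\ge1-3\varepsilon$, and therefore
\[
\xi^*\pi(c)\xi\ge\xi^*\pi(H)\xi-(1-4\varepsilon)\xi^*\xi\ge\varepsilon1_{\mc{E}}.
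\]
So a projection representing $\mc{E}$ is Cuntz below $\pi(c)$. If $N[c]\le R[1]$, then $\mc{E}^{\oplus N}$ embeds in the trivial bundle of rank $2mnR$. Hence $2(j+1)NnR\ge nN^2$, which is \eqref{eq:ratio}.

The conclusion of \eqref{eq:ratio} also holds if we only know that $N[c]+z\le R[1]+z$ for some class $z$. Indeed, choose $r$ with $z\le r[1]$. Iterating the inequality gives $kN[c]\le(kR+r)[1]$ for all $k$, and we let $k\to\infty$. Thus \eqref{eq:ratio} holds in the ordered Grothendieck group of $\mathrm{W}(C(V)\rtimes\Gamma)$, which in particular is non-zero. By \cite[Lemma~4.1]{GooHan76}, the largest value that a state of this group takes at $[c]$ is $\inf\{R/N:N[c]\le R[1]\}$. So there is a state $s$ with $s([c])\ge1/(2j+2)$.

By \cite[Proposition~4.1]{Ror92} and \cite[Theorem~II.2.2]{BlaHan82}, there is a normalised quasitrace $\tau$ such that $d_\tau(a)=\sup_{\eta>0}s([(a-\eta)_+])$ for all positive $a$. Then
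\[
\tau((H-\lambda)_+)\ge\varepsilon\,d_\tau((H-1+5\varepsilon)_+)\ge\varepsilon\,s([c])\ge\frac1{j(2j+2)}\eqqcolon\delta.\qedhere
\]
\end{proof}

\section{Failure of diagonal comparison}\label{sec:counter}

\noindent We construct the pairs of Theorem~\ref{intro:counter} in two steps. The first produces a residually finite-dimensional pair from a sequence of finite sets, following the groupoids of \cite{HigLafSka02,Wil15,AleFin18}. The second makes it simple by an inductive limit of the kind used in \cite{Goo92,Dad00}.

Let $\Lambda$ be a countable group with a decreasing sequence of normal subgroups $\Lambda_n$ of finite index, and put $\widehat\Lambda\coloneqq\varprojlim\Lambda/\Lambda_n$. Let $S_n$ be nonempty finite $\Lambda$-sets with equivariant maps $S_n\to\Lambda/\Lambda_n$, and assume that each $g\neq1$ has fixed points in only finitely many $S_n$. A function on $\Lambda/\Lambda_l$ pulls back to $S_n$ for $n\ge l$; we regard it as an element of $\prod_n\ell^\infty(S_n)$ by taking the earlier entries to be zero. Let $C$ be the $\Cs$-algebra generated by these elements and $\bigoplus_n\ell^\infty(S_n)$. It is generated by projections, and its spectrum is $\bigsqcup_nS_n\sqcup\widehat\Lambda$. With $u_g$ the permutation unitaries, put
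\begin{equation}\label{eq:seed}
B\coloneqq\Cs(C,\{u_g:g\in\Lambda\})\subset\prod_n\bb{B}(\ell^2(S_n)),\qquad K\coloneqq B\cap\bigoplus_n\bb{B}(\ell^2(S_n)).
\end{equation}
Let $\Psi$ be the map which takes the diagonal part in each coordinate.

\begin{lemma}\label{lem:seed}
$(C\subset B)$ is a unital, separable, ample Cartan pair with expectation $\Psi$. If $\bigcap_n\Lambda_n=\{1\}$, it is a diagonal pair.
\end{lemma}

\begin{proof}
The elements $fu_g$, with $f\in C$ and $g\in\Lambda$, are normalisers and span a dense subspace of $B$. For $g\neq1$ the function $\Psi(fu_g)$ has finite support, so the faithful map $\Psi$ sends $B$ onto $C$. An element commuting with $\bigoplus_n\ell^\infty(S_n)$ is fixed by $\Psi$, so $C$ is maximal abelian.

A point of $S_n$ gives a minimal projection of $B$, so evaluation at it extends uniquely. Suppose that $\bigcap_n\Lambda_n=\{1\}$, and let $z\in\widehat\Lambda$ and $g\neq1$. A sufficiently fine coset gives a projection $e\in C$ with $e(z)=1$ and $eu_ge=0$. Every state extending evaluation at $z$ therefore vanishes on $Cu_g$, and is thus uniquely determined.
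\end{proof}

Let $\pi_k\colon B\to M_{r_k}$, $k\in\bb{N}$, be a list of the coordinate representations in \eqref{eq:seed} in which each occurs infinitely often. Given positive integers $m_k$, define
\[
\psi_k\colon B\to B\otimes M_{m_k+r_k}\otimes M_{k!},\qquad\psi_k(x)\coloneqq\begin{pmatrix}x\otimes1_{m_k}&0\\0&1_B\otimes\pi_k(x)\end{pmatrix}\otimes1_{k!}.
\]
Put $n_1\coloneqq1$ and $n_{k+1}\coloneqq(m_k+r_k)\,k!\,n_k$. With connecting maps $\psi_k\otimes\mathrm{id}_{M_{n_k}}$, let
\begin{equation}\label{eq:limit}
(D\subset A)\coloneqq\varinjlim\,(C\otimes D_{n_k}\subset B\otimes M_{n_k}),\qquad t\coloneqq\prod_{k=1}^\infty\frac{m_k}{m_k+r_k}.
\end{equation}
We regard $B$ as a subalgebra of $A$. By choosing the $m_k$ large we can make $t$ as close to $1$ as we like.

\begin{lemma}\label{lem:limit}
$(D\subset A)$ is a unital, ample Cartan pair whose expectation $\Phi$ extends $\Psi$, and it is diagonal if $(C\subset B)$ is. The algebra $A$ is simple and separable, has a trace and has strict comparison, and the pair has dynamical comparison.
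\end{lemma}

\begin{proof}
Each $\pi_k$ maps $C$ onto $D_{r_k}$ and intertwines the expectations. Hence the connecting maps are injective, preserve the subalgebras and their normalisers, and intertwine the expectations. By \cite[Theorem~1.10]{Li20}, a limit of Cartan pairs along such maps is Cartan, and a limit of diagonal pairs is diagonal.

Let $(D'\subset A')$ be the limit formed without the factors $M_{k!}$, so that
\[
(D\subset A)\cong\Big(D'\otimes\bigotimes_kD_{k!}\subset A'\otimes\bigotimes_kM_{k!}\Big).
\]
The image of an element $x$ at a later stage always has $x$ as a diagonal block. If $x\neq0$, then at some stage it also has a non-zero scalar matrix as a diagonal block, and so it is full. Thus $A'$ is simple. It has a trace, because every stage does. Being the tensor product of a unital, simple, stably finite $\Cs$-algebra with a UHF algebra, $A$ is simple and has strict comparison \cite[Theorem~5.2]{Ror92}.

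Dynamical comparison follows from a standard type semigroup argument. Let $p,q\in D$ be projections with $\tau(p)<\tau(q)$ for all traces. After absorbing finitely many factors $M_{k!}$ into $A'$, we may assume that $p,q\in D'$. Traces of $A'$ extend to $A$, so there is a rational $\eta\in(0,1)$ such that $f\coloneqq(1-\eta)q-p$ has positive integral for every invariant measure of $(D'\subset A')$. Let $\mc{L}$ be the real span of the elements $w^*w-ww^*$, where $w$ is a normalising partial isometry of this pair. By ampleness, a state of $D'$ which annihilates $\mc{L}$ is invariant. The Hahn--Banach theorem then shows that $f+\mc{L}$ contains a strictly positive function. Passing to rational coefficients and clearing denominators, we find $M\in\bb{N}$ and finitely many normalising partial isometries $w_i$ with
\[
Mp+\sum_iw_iw_i^*\le(M-1)q+\sum_iw_i^*w_i.
\]

Consider the monoid of projections in $\bigcup_nD'\otimes D_n$, modulo equivalence through normalising partial isometries and preordered by $\prec$. The class of a direct sum of projections of $D'$ depends only on their sum as an integer-valued function, and it does so monotonically. So $M[p]+z\le(M-1)[q]+z$, where $z\coloneqq\sum_i[w_i^*w_i]$. Since $A'$ is simple, finitely many translates of $\supp(q)$ cover the spectrum of $D'$, whence $z\le l[q]$ for some $l$. Iterating $l$ times, we get
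\[
lM[p]\le l(M-1)[q]+z\le lM[q].
\]
This says that $p\otimes1\prec q\otimes1$ in $(D'\otimes D_{lM}\subset A'\otimes M_{lM})$. That pair is a tensor factor of $(D\subset A)$, so $p\prec q$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
Suppose that there are $a_1,a_2\in B_+$ and $\sigma_1,\sigma_2\in\QT(B)$ such that
\begin{equation}\label{eq:data}
\Psi(a_1)\Psi(a_2)=0,\qquad\sigma_1|_C=\sigma_2|_C,\qquad d_{\sigma_1}(a_1)=d_{\sigma_2}(a_2)=1.
\end{equation}
If $t>7/8$ in \eqref{eq:limit}, then $(D\subset A)$ does not have diagonal comparison, and $\precsimd$ is not transitive in $(D\otimes D_2\subset A\otimes M_2)$.
\end{proposition}

\begin{proof}
Embed $A$ in $\prod_k(B\otimes M_{n_k})/\bigoplus_k(B\otimes M_{n_k})$. The limit along $\omega$ of the normalised extensions of $\sigma_i$ restricts to some $\tau_i\in\QT(A)$, and $\tau_1|_D=\tau_2|_D$. In the image of $x\in B_+$ at any stage, the diagonal blocks equal to $x$ make up a proportion at least $t$. Hence $\tau_i(x)\ge t\sigma_i(x)$, and so
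\begin{equation}\label{eq:large}
d_{\tau_i}(a_i)\ge t,\qquad i=1,2.
\end{equation}

Let $r\in D$ be a rank one diagonal projection of the tensor factor $M_{2!}$, so that $\tau(r)=1/2$ for all $\tau\in\QT(A)$. Put $a\coloneqq a_1\oplus a_2$ and $b\coloneqq1\oplus r$. By \eqref{eq:orth} we have $a_1a_2=0$, so $a$ is Cuntz equivalent to $(a_1+a_2)\oplus0$. Therefore
\[
d_\tau(a)\le1<\tfrac32=d_\tau(b),\qquad\tau\in\QT(A).
\]

Assume that $a\precsimd b$. Given $\varepsilon>0$, take $u,w,v$ as in Definition~\ref{def:diagcomp} with $\|a-uwvbv^*w^*u^*\|<\varepsilon$. By \eqref{eq:orth} we have $v=bv$, so $vbv^*\le\|v\|^2b$. Write $f\coloneqq wbw^*=f_1\oplus f_2\in D\otimes D_2$, and let $h_1,h_2$ be the diagonal entries of $u^*u$. Then
\begin{equation}\label{eq:bound}
(a-\varepsilon)_+\precsim ufu^*\precsim f^{1/2}u^*uf^{1/2}\precsim f_1^{1/2}h_1f_1^{1/2}\oplus f_2^{1/2}h_2f_2^{1/2}.
\end{equation}
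The support condition on $u$ says that $\supp(\Phi(h_i))\subset\supp(\Phi(a_i))$. By \eqref{eq:orth}, $h_2$ is orthogonal to $a_1$ and $h_1$ is orthogonal to $a_2$. So \eqref{eq:large} gives $d_{\tau_1}(h_2)\le1-t$ and $d_{\tau_2}(h_1)\le1-t$. Together with \eqref{eq:bound} this yields
\[
d_{\tau_i}((a_i-\varepsilon)_+)\le d_{\tau_i}(f_i)+1-t,\qquad i=1,2.
\]
As $\tau_1$ and $\tau_2$ agree on $D$, we have $d_{\tau_1}(f_1)+d_{\tau_2}(f_2)=d_{\tau_1}(f)\le d_{\tau_1}(b)\le3/2$. Adding the two inequalities and letting $\varepsilon\to0$, we get $2t\le3/2+2(1-t)$. This contradicts $t>7/8$, so diagonal comparison fails.

The same argument with $r=0$ shows that $a$ is not diagonally below $1\oplus0$. Let $e\in1\otimes M_2$ be the projection with all entries equal to $1/2$. Since $\Phi(e)$ is invertible, the support condition involving $e$ is vacuous. We have $a\precsim e$, and taking $w=1$ and $u=a^{1/k}$ with $k$ large shows that $a\precsimd e$. Taking $w=1$, $v=1\oplus0$ and a suitable scalar unitary $u$ shows that $e\precsimd1\oplus0$. Thus $\precsimd$ is not transitive.
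\end{proof}

It remains to realise \eqref{eq:data}. For the diagonal pair we use two results on finite quotients.
\begin{itemize}
\item Selberg's theorem, in the form of property $(\tau)$ \cite[Chapter~4]{Lub94}: for a finite index subgroup of $\mathrm{SL}_2(\bb{Z})$, the unitary representations which factor through congruence quotients and have no non-zero invariant vectors have a uniform spectral gap.
\item The theorem of Lubotzky and Shalom \cite[Theorem~2.2]{LubSha04}: for a finitely generated free group, the representations factoring through finite quotients are jointly faithful on the full group $\Cs$-algebra. Its use in constructions such as \eqref{eq:seed} is due to Willett \cite{Wil15}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{intro:counter}{\rm(i)} and Corollary~\ref{intro:trans}]
Realise $\Gamma$ as the finite index subgroup of $\mathrm{SL}_2(\bb{Z})$ freely generated by
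\[
g_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
\]
Let $\Gamma_n$ be the kernel of reduction modulo $3^n$, and put $V_n\coloneqq\Gamma/\Gamma_n$. The character $\chi$ with $\chi(g_1)=\chi(g_2)=-1$ factors through reduction modulo $4$. It is non-trivial on $\Gamma_n$, which contains $g_1^{3^n}$. So Selberg's theorem applies to the representations $\chi\otimes\ell^2(V_n)$, and gives $\lambda\in(0,1)$ such that
\begin{equation}\label{eq:gap}
H\le\lambda\quad\text{on }\ell^2(V_n),\qquad n\in\bb{N}.
\end{equation}
Let $F_n\coloneqq C(V_n)\rtimes\Gamma$ be the full crossed product. Theorem~\ref{thm:quasi} provides $\delta>0$ and $\tau_n\in\QT(F_n)$ with $\tau_n((H-\lambda)_+)\ge\delta$ for all $n$.

We have $F_n\cong M_{|V_n|}(\Cs(\Gamma_n))$. For a finite index subgroup $\Delta\subset\Gamma_n$, the natural representation of $F_n$ on $\ell^2(\Gamma/\Delta)$ corresponds to the amplification of the representation of $\Gamma_n$ on $\ell^2(\Gamma_n/\Delta)$. Since $\Gamma_n$ is free and finitely generated, these representations are jointly faithful on $F_n$, and hence also on matrix algebras over $F_n$.

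Take $\Lambda\coloneqq\Gamma\times\Gamma$ and $\Lambda_n\coloneqq\Gamma_n\times\Gamma_n$. The algebraic crossed products $\mc{B}_n\coloneqq C(V_n\times V_n)\rtimes_{\mathrm{alg}}\Lambda$ increase with $n$; call their union $\mc{B}$. Let
\[
\rho_n\colon\mc{B}_n\to F_n\otimes\bb{B}(\ell^2(V_n))
\]
be given by the inclusion in the first variable and the natural representation in the second. Choose increasing finite sets $\mc{G}_n\subset\mc{B}_n$ which exhaust the elements of $\mc{B}$ with coefficients in $\bb{Q}+i\bb{Q}$. By the previous paragraph there is a nonempty finite disjoint union $W_n$ of sets $\Gamma/\Delta$, with $\Delta\subset\Gamma_n$ of finite index, such that
\begin{equation}\label{eq:norms}
\|x\|_{\bb{B}(\ell^2(W_n\times V_n))}\ge\|\rho_n(x)\|-\tfrac1n,\qquad x\in\mc{G}_n.
\end{equation}
Define $(C\subset B)$ as in \eqref{eq:seed}, using
\[
S_n\coloneqq(W_n\times V_n)\sqcup(V_n\times W_n).
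\]
By Lemma~\ref{lem:seed} it is a diagonal pair. The quotient $B/K$ is the separated completion of $\mc{B}$ for the seminorm $\limsup_n\|x\|_{\bb{B}(\ell^2(S_n))}$. By \eqref{eq:norms} this seminorm dominates $\limsup_n\|\rho_n(x)\|$, first for rational coefficients and then, by continuity on finite-dimensional subspaces, on all of $\mc{B}$. So the $\rho_n$ induce a unital $^*$-homomorphism
\[
B/K\to\prod_n\big(F_n\otimes\bb{B}(\ell^2(V_n))\big)\Big/\bigoplus_n\big(F_n\otimes\bb{B}(\ell^2(V_n))\big).
\]
Compose it with the limit along $\omega$ of the normalised extensions of the $\tau_n$. This gives $\sigma\in\QT(B)$ which vanishes on $K$ and satisfies $\sigma(c)\ge\delta$, where $c\in B$ is the element $(H-\lambda)_+$ formed with the first copy of $\Gamma$.

By \eqref{eq:gap}, $c$ vanishes on the $B$-invariant subspaces $\ell^2(V_n\times W_n)$. So does the closed ideal $J$ that it generates. Let $a_1$ be a strictly positive contraction in $J$. Then $d_\sigma(a_1)>0$, and $\Psi(a_1)$ vanishes on every $V_n\times W_n$. Choose an approximate unit $(e_k)_k$ of $J$ which is quasicentral in $B$, with $e_k$ a convex combination of the elements $a_1^{1/l}$, $l\ge k$. Both $\sigma(e_k)$ and $\sigma(e_k^2)$ converge to $d_\sigma(a_1)$. Lemma~\ref{lem:split} therefore gives a quasitrace $\sigma'$ on $B$, vanishing on $K$, such that
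\[
\sigma'(1)=d_\sigma(a_1),\qquad\sigma'(a_1^{1/l})=\sigma(a_1^{1/l}),\quad l\in\bb{N}.
\]
Its normalisation $\sigma_1$ satisfies $d_{\sigma_1}(a_1)=1$. Since $\sigma_1$ vanishes on $K$, its restriction to $C$ is a $\Lambda$-invariant probability measure on $\widehat\Lambda$, hence is the Haar measure.

Exchanging the two coordinates gives an automorphism of $(C\subset B)$ which preserves $K$. It carries $a_1$ and $\sigma_1$ to some $a_2$ and $\sigma_2$. Then $d_{\sigma_2}(a_2)=1$, the restriction $\sigma_2|_C$ is again the Haar measure, and $\Psi(a_2)$ vanishes on every $W_n\times V_n$. So \eqref{eq:data} holds.

Choose the $m_k$ so that $t>7/8$. Lemma~\ref{lem:limit} and Proposition~\ref{prop:obstruction} now give Theorem~\ref{intro:counter}(i). By Theorem~\ref{intro:main}, this pair cannot satisfy (Q). Its amplification $(D\otimes D_2\subset A\otimes M_2)$ thus proves Corollary~\ref{intro:trans}.
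\end{proof}

Without (U), characters can take the place of the non-linear quasitraces. The difficulty is then to ensure (Q), and for this we use strong convergence.

\begin{proof}[Proof of Theorem~\ref{intro:counter}{\rm(ii)}]
Let $g_1,g_2$ act on a finite set $\Omega$ by independent uniformly random permutations, and let $\ell^2_0(\Omega)$ be the orthogonal complement of the constants. By \cite{BorCol19}, for each $x\in\bb{C}[\Gamma]$ the norm of $x$ on $\ell^2_0(\Omega)$ converges in probability to its norm in $\Cs_{\mathrm r}(\Gamma)$ as $|\Omega|\to\infty$. By \cite[Section~3]{DumJohPalPaq13}, the numbers of cycles of lengths $1,\dots,n$ in the Schreier graph converge jointly to independent Poisson variables. So the probability that there are no such cycles has a positive limit. A diagonal argument gives finite $\Gamma$-sets $\Omega_n$ such that no non-trivial word of length at most $n$ has a fixed point in $\Omega_n$, and
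\begin{equation}\label{eq:strong}
\lim_n\|x\|_{\bb{B}(\ell^2_0(\Omega_n))}=\|x\|_{\Cs_{\mathrm r}(\Gamma)},\qquad x\in\bb{C}[\Gamma].
\end{equation}

Let $\chi_i\colon\Gamma\to\{\pm1\}$ send $g_i$ to $-1$ and the other generator to $1$. Put $S_n^i\coloneqq\Omega_n\times\{\pm1\}$, where $\Gamma$ acts on the second coordinate through $\chi_i$. Define $(C\subset B)$ as in \eqref{eq:seed}, with $\Lambda=\Lambda_n=\Gamma$ and $S_n\coloneqq S_n^1\sqcup S_n^2$. As representations of $\Gamma$,
\[
\ell^2(S_n^i)\cong\ell^2_0(\Omega_n)\oplus(\chi_i\otimes\ell^2_0(\Omega_n))\oplus1\oplus\chi_i.
\]
Twisting by a character does not change the reduced norm. So by \eqref{eq:strong}, the regular representation and the characters $1,\chi_1,\chi_2$ induce an embedding of $B/K$ into $\Cs_{\mathrm r}(\Gamma)\oplus\bb{C}^3$. In particular, $B/K$ is exact. The characters $\chi_i$ define characters $\sigma_i$ of $B$, and these agree on $C$ because $C\subset\bb{C}1+K$.

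Put $H'\coloneqq\frac14(u_{g_2}+u_{g_2}^*-u_{g_1}-u_{g_1}^*)$. Its values at $1,\chi_1,\chi_2$ are $0,1,-1$, and its reduced norm is $\sqrt3/2<9/10$ by Kesten's formula. After discarding finitely many $n$, its spectrum on $\ell^2(S_n^i)$ lies in $[-9/10,9/10]\cup\{\chi_i(H')\}$. Hence
\[
a_1\coloneqq(H'-\tfrac9{10})_+\quad\text{and}\quad a_2\coloneqq(-H'-\tfrac9{10})_+
\]
vanish on all $\ell^2(S_n^2)$ and on all $\ell^2(S_n^1)$, respectively. Since $\sigma_i$ is a character and $\sigma_i(a_i)>0$, we have $d_{\sigma_i}(a_i)=1$. So \eqref{eq:data} holds.

Choose the $m_k$ so that $t>7/8$. By Lemma~\ref{lem:limit} and Proposition~\ref{prop:obstruction}, it only remains to check (Q). Let $z_l\in K$ be the central projection onto the first $l$ coordinates. For $\sigma\in\QT(B)$ and $x\in B_+$ we have
\[
\sigma(x)=\lim_l\sigma(z_lx)+\lim_l\sigma((1-z_l)x).
\]
The first term is additive in $x$, since $z_lB$ is finite-dimensional. The second defines a quasitrace on the exact algebra $B/K$, so it is additive by \cite{Hag14}. Thus all quasitraces on $B$ are traces, and by uniqueness of extensions the same holds for each $B\otimes M_{n_k}$. A quasitrace on $A$ is then linear on a dense subalgebra, and hence linear by continuity.
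\end{proof}

We finish with two pairs which have diagonal comparison by Theorem~\ref{intro:main}, and which are not covered by \cite[Theorem~B]{KopWin24}.

\begin{example}
Take the diagonal pair $(C\subset B)$ from the proof of Theorem~\ref{intro:counter}(i), but now let $m_k=1$ for all $k$. At stage $l$, an element $x$ from stage $k$ becomes the direct sum of copies of $x$, of relative size at most $2^{k-l}$, and of its image under a representation by scalar matrices. So on self-adjoint elements of stage $k$, any $\tau\in\QT(A)$ is within $2^{k-l}\|x\|$ of a linear functional, for every $l$. Hence (Q) holds, and $(D\subset A)$ has diagonal comparison.

However, $\Phi$ is not hereditary. The function $\Psi(a_1)$ vanishes on every $V_n\times W_n$, hence on $\widehat\Lambda$ by continuity, so it lies in $K$. On the other hand $a_1\notin K$, since $\sigma_1(a_1)>0$. Thus $\Psi(a_1)^{1/k}a_1$ does not converge to $a_1$.
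\end{example}

\begin{example}
Form the limit \eqref{eq:limit} with $B=C=C([0,1])$, with $m_k=1$, and with the $\pi_k$ given by evaluation along a dense sequence. As before, this is a diagonal pair, and $A$ is simple, satisfies (Q) and has strict comparison. Projections of $D$ are constant diagonal matrices at some stage, so dynamical comparison holds. At stage $l$, a positive function from stage $k$ is constant on all but a proportion $2^{k-l}$ of the components of the spectrum. Its support therefore contains a clopen set whose measure is smaller by at most $2^{k-l}$. Such supports exhaust every open set, so the pair is essentially ample and has diagonal comparison. It is not ample, because following the first diagonal entry gives a surjection $D\to C([0,1])$.
\end{example}

\end{document}
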